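\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rth}{\R^3}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\hskip\labelsep}
{\hfill$\Box$\par\medskip}

\begin{document}
\title{Isometric deformations of complete constant mean curvature surfaces with topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
Smyth and Tinaglia showed that the isometric immersions of a surface in $\rth$ with a given constant mean curvature $H$ form a finite set or a circle, and that a circle requires vanishing force and, for $H\neq0$, vanishing torque. We decide between the two alternatives for every complete surface of bounded Gaussian curvature with $H\neq0$: the circle occurs exactly when the surface is homeomorphic to the plane (Theorem~\ref{main}). Finiteness was known for compact surfaces and for certain embedded ones. We also bound the number of immersions in terms of the geometry near a single non-contractible loop (Theorem~\ref{local}). Finally, we construct complete cylinders with vanishing force and torque which are not deformable and which have arbitrarily many isometric immersions (Theorem~\ref{examples}). This answers a question of Smyth and Tinaglia.
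\end{abstract}

\section{Introduction.}

Since Bonnet it has been known that a simply-connected surface of constant mean curvature in $\rth$ can be bent without changing its metric or its mean curvature, unless it is totally umbilic. The bending rotates the Hopf differential, and the resulting immersions are the {\it associates} of the surface. When the surface has topology the associates are defined on the universal cover, and the question is how many of them close up.

All our surfaces are connected and oriented, and a congruence is an orientation-preserving isometry of $\rth$. For an isometric immersion $x\colon M\to\rth$ with constant mean curvature $H$, let $n(x)$ be the number of congruence classes of isometric immersions of $M$ with mean curvature $H$. Smyth and Tinaglia \cite[Theorem 1.1]{st} proved that either $n(x)$ is finite or these classes form a circle. In the second case they showed that the force of each cycle is zero, and so is its torque if $H\neq0$. They asked whether these conditions can hold on a surface with topology and, if so, whether they suffice for a deformation. Our main result is that, for complete surfaces of bounded curvature, any topology at all is an obstruction.

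\begin{theorem}\label{main}
Let $x\colon M\to\rth$ be an isometric immersion, with constant mean curvature $H\neq0$, of a complete surface of bounded Gaussian curvature. The congruence classes of isometric immersions of $M$ with mean curvature $H$ form a circle if and only if $M$ is homeomorphic to the plane. In all other cases $n(x)$ is finite.
\end{theorem}

The surface need not be embedded or proper, and there is no restriction on its genus, ends or area growth. Completeness cannot be omitted, since an annular domain in a simply-connected surface inherits all the associates. Nor can $H\neq0$ be omitted. The minimal surface $\re\,(-z^{-1}-\frac13z^3,\ i(-z^{-1}+\frac13z^3),\ 2z)$, $z\in\C\setminus\{0\}$, is complete, has bounded curvature, and has all of its associates.

The obstruction is in fact local, and it gives a uniform bound. We write $K$ for the Gaussian curvature and $B(p,\rho)$ for the open intrinsic ball.

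\begin{theorem}\label{local}
Given $\Lambda,\ell>0$ there are numbers $\rho$ and $N$ with the following property. Let $x\colon M\to\rth$ have constant mean curvature $H\neq0$, with $M$ not necessarily complete. Suppose that a non-contractible loop of length at most $\ell/|H|$ passes through $p$, that $B(p,\rho/|H|)$ has compact closure, and that $|K|\leq\Lambda H^2$ on this ball. Then $n(x)\leq N$.
\end{theorem}

The next result answers the question of Smyth and Tinaglia. It also shows that the dependence of $N$ on $\ell$ cannot be removed.

\begin{theorem}\label{examples}
Let $\Sigma$ be a compact immersed constant mean curvature surface of genus at least two. For every $m$ there is a cylinder $M$ covering $\Sigma$ such that the induced immersion $x\colon M\to\rth$ has vanishing force and torque, and $m\leq n(x)<\infty$.
\end{theorem}

Such surfaces $\Sigma$ exist by the work of Kapouleas~\cite{kap}. We shall see that the associates of these cylinders can be made to close up to any prescribed order in the deformation parameter. So no condition of finite order guarantees a deformation.

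Two classes of results precede Theorem~\ref{main}. For compact surfaces, finiteness is due to Bobenko and Umehara~\cite{bu}; see also Ramanathan~\cite{ram} for minimal surfaces in the three-sphere, and Hitchin~\cite{hit} and Heller~\cite{he1} for the holonomy of the associated flat connections. For complete embedded surfaces with $H\neq0$ and bounded curvature, Meeks and Tinaglia \cite[Theorem 1.3]{mt1} proved rigidity when the area or the genus in extrinsic balls of radius $R$ is $o(R^2)$ along some sequence $R\to\infty$. Under their hypotheses this is stronger than finiteness. In \S~\ref{applications} we obtain a uniform bound for embedded surfaces with no growth hypothesis. As for Theorem~\ref{examples}, non-deformable cylinders with vanishing force but unknown torque are reported in~\cite{st} and attributed there to Pedit.

In the proof we make the deformation parameter complex and let it tend to infinity. We show that parallel transport then grows exponentially along any geodesic of the flat singular metric defined by the Hopf differential, even when the geodesic passes through umbilics. The idea of following such geodesics and comparing with a model equation at each zero of the differential comes from WKB theory. It appears in the work of Acosta~\cite{ac} on opers and of Loftin, Tamburelli and Wolf~\cite{ltw} on cubic differentials. Heller~\cite{he2} studied the asymptotic holonomy of compact constant mean curvature surfaces with simple umbilics. Here a monotone quadratic form takes the place of asymptotic expansions and handles umbilics of every order. The geometric point is that a curvature bound and $H\neq0$ together force the singular metric to be complete.

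We have not been able to remove the curvature bound from Theorem~\ref{main}, and the following question is left open.

\begin{quote}
\it Is every complete surface of constant mean curvature $H\neq0$ with a circle of associates simply-connected?
\end{quote}

Theorems~\ref{local} and~\ref{criterion} restrict the possible counterexamples.

\section{The holonomy of the associate family}\label{holonomy}

Let $x\colon M\to\rth$ be an immersion with constant mean curvature $H\neq0$. After a dilation, and a change of orientation if necessary, we may assume
$$H=2,$$
and we do so from now on. Denote by $g=\langle\,,\rangle$ the metric, by $\nabla$ its connection, by $J$ the complex structure, by $\xi$ the unit normal and by $A$ the shape operator. Put
$$A_t=\cos t\,(A-HI)+\sin t\,J(A-HI)+HI .$$
For real $t$ this is the shape operator of an isometric immersion $\wt x_t$ of the universal cover $\wt M$. Each isometric immersion of $M$ with mean curvature $H$ is congruent to some $\wt x_t$ which descends to $M$. If $x$ is not totally umbilic, distinct $t\in[0,2\pi)$ give non-congruent immersions. For these facts see \cite[Theorem 8]{law} and \cite[\S~3]{st}.

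Now let $t$ be complex, and extend $A_t$ and $\langle\,,\rangle$ by complex linearity. On the bundle $(TM\oplus\R\xi)\otimes\C$ define a connection by
$$D^t_X(Y+f\xi)=\nabla_XY-fA_tX+\big(\langle A_tX,Y\rangle+Xf\big)\xi .$$
It preserves the bilinear form $\langle\,,\rangle$. For real $t$ it is ordinary differentiation in $\rth$ along $\wt x_t$. So it is flat for real $t$, and hence for all $t$. For a path $\gamma$ let $R_\gamma(t)$ be the parallel transport of $D^t$ along $\gamma$. This is an entire, $2\pi$-periodic function of $t$. If $\gamma$ is a loop and $\wt x_t$ descends to $M$, then $R_\gamma(t)=I$. We have thus shown

\begin{lemma}\label{count}
For any loop $\gamma$, the number $n(x)$ is at most the number of $t\in[0,2\pi)$ with $R_\gamma(t)=I$. If $R_\gamma$ is not constant on $\C$, this number is finite.
\end{lemma}

In a conformal coordinate $z$ write $g=e^{2u}|dz|^2$ and $Q=\langle A\partial_z,\partial_z\rangle$. The Hopf differential $Q\,dz^2$ is holomorphic and its zeros are the umbilics. The Gauss equation reads
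\begin{equation}\label{gauss}
K=4-4|Q|^2e^{-4u},\qquad\text{that is,}\qquad u_{z\bar z}+e^{2u}-|Q|^2e^{-2u}=0 .
\end{equation}
Choose $\zeta\in\C\setminus\{0\}$ with $e^{-it}=-\zeta^2$; every nonzero $\zeta$ arises from some $t$. Then
\begin{align*}
D^t_{\partial_z}\partial_z&=2u_z\partial_z-\zeta^2Q\,\xi,&
D^t_{\partial_{\bar z}}\partial_{\bar z}&=2u_{\bar z}\partial_{\bar z}-\zeta^{-2}\bar Q\,\xi,\\
D^t_{\partial_z}\partial_{\bar z}&=e^{2u}\xi,&
D^t_{\partial_{\bar z}}\partial_z&=e^{2u}\xi,\\
D^t_{\partial_z}\xi&=-2\partial_z+2\zeta^2Qe^{-2u}\partial_{\bar z},&
D^t_{\partial_{\bar z}}\xi&=-2\partial_{\bar z}+2\zeta^{-2}\bar Qe^{-2u}\partial_z .
\end{align*}
It is easier to work with the following system of rank two, which is the usual Lax pair~\cite{bob} in a convenient gauge:
\begin{equation}\label{lax}
\begin{aligned}
\phi_z&=\chi-u_z\phi,&\qquad \phi_{\bar z}&=-\zeta^{-2}\bar Qe^{-2u}\chi,\\
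\chi_z&=u_z\chi+\zeta^2Q\phi,&\qquad \chi_{\bar z}&=-e^{2u}\phi .
\end{aligned}
\end{equation}
Its integrability conditions are \eqref{gauss} and $Q_{\bar z}=0$. Given a solution, define a section $V$ by
\begin{equation}\label{square}
\langle V,\partial_z\rangle=-\chi^2,\qquad
\langle V,\xi\rangle=2\phi\chi,\qquad
\langle V,\partial_{\bar z}\rangle=e^{2u}\phi^2 .
\end{equation}
Differentiating \eqref{square} and using \eqref{lax} gives $X\langle V,Y\rangle=\langle V,D^t_XY\rangle$ for $X\in\{\partial_z,\partial_{\bar z}\}$ and $Y\in\{\partial_z,\partial_{\bar z},\xi\}$. Hence $V$ is parallel.

\section{Geodesics of the Hopf metric}\label{geodesics}

In this section $x$ is not totally umbilic. The {\it Hopf metric} is
$$g_0=|Q|\,|dz|^2=\tfrac12\sqrt{H^2-K}\;g .$$
It is flat away from the umbilics. At a zero of $Q$ of order $k$ it has a cone point of total angle $(k+2)\pi$. Its length distance induces the usual topology of $M$.

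\begin{definition}
A Hopf geodesic is a non-constant path made of finitely many straight segments of $g_0$, with no umbilics in their interiors, such that consecutive segments meet at an umbilic and make an angle of at least $\pi$ on each side. We require the two endpoints of the path to be non-umbilic. If they coincide, the path is a Hopf geodesic loop.
\end{definition}

No angle condition is imposed at the base point of a loop. A non-constant compact path with non-umbilic endpoints which locally minimizes $g_0$-length is a Hopf geodesic; see~\cite{str}.

\begin{lemma}\label{shortest}
Let $\gamma$ be a non-contractible loop of $g_0$-length at most $L$, based at a non-umbilic point $p$. Suppose that all paths from $p$ of $g_0$-length at most $L$ lie in one compact set. Then $\gamma$ is homotopic, with fixed base point, to a Hopf geodesic loop.
\end{lemma}

\begin{proof}
Take a minimizing sequence for $g_0$-length in the homotopy class, parametrized with constant speed. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly. The limit lies in the same class and has least length there, so it is non-constant and locally minimizing.
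\end{proof}

Near an umbilic, \eqref{lax} will be compared with the equation $\phi''=w^k\phi$, $k\geq1$. Its Stokes sectors are
$$S_j=\Big\{w\neq0:\ \Big|\arg w-\frac{2\pi j}{k+2}\Big|<\frac{\pi}{k+2}\Big\},\qquad j\in\mathbb{Z}/(k+2)\mathbb{Z}.$$
They are the components of the set where $\re\, w^{(k+2)/2}\neq0$. Each has opening angle $\pi$ in the metric $|w|^k|dw|^2$. The next lemma is classical (compare~\cite{sib}), and we include the short proof.

\begin{lemma}\label{model}
Let $\phi\not\equiv0$ be an entire solution of $\phi''=w^k\phi$. Suppose that $\phi$ is square integrable, with respect to $|w|^{k/2}|dw|$, along a ray from the origin in $S_i$ and along a ray from the origin in $S_j$. Then $i=j$.
\end{lemma}

\begin{proof}
Let $\varrho=e^{2\pi\sqrt{-1}/(k+2)}$. The rotation $w\mapsto\varrho w$ preserves the equation, so we may assume $i=0$. Put $\nu=1/(k+2)$ and $h=2\nu w^{(k+2)/2}$, so that $\re h>0$ on $S_0$. The solutions in $S_0$ are spanned by $w^{1/2}I_\nu(h)$ and $\phi_0=w^{1/2}K_\nu(h)$, where $I_\nu$ and $K_\nu$ are the modified Bessel functions. Along every ray in $S_0$ the first grows and the second decays exponentially in $|h|$. So $\phi$ is a multiple of $\phi_0$, which extends to an entire solution. In the same way $\phi$ is a multiple of $\phi_0(\varrho^{-j}w)$.

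On the positive axis $\phi_0$ is real and $\phi_0\phi_0'$ tends to zero at infinity. Therefore
$$\phi_0(0)\phi_0'(0)=-\int_0^\infty\big(\phi_0'^{\,2}+w^k\phi_0^2\big)\,dw<0 .$$
The Wronskian of $\phi_0(w)$ and $\phi_0(\varrho^{-j}w)$ equals $(\varrho^{-j}-1)\phi_0(0)\phi_0'(0)$. It vanishes only for $j=0$.
\end{proof}

We come to the main estimate.

\begin{proposition}\label{growth}
If $\gamma$ is a Hopf geodesic, then $R_\gamma(t)$ is unbounded for $t\in\C$.
\end{proposition}

\begin{proof}
Since $Q\not\equiv0$, the surface $\wt M$ is not a sphere, so it has a global conformal coordinate $z$. Lift $\gamma$ to a path $z(s)$, $0\leq s\leq L$, parametrized by $g_0$-arclength. A dot denotes $d/ds$. We call the junctions of the segments {\it vertices}. Let $\delta(s)$ be the smaller of $1$ and the distance along the path to the nearest vertex, with $\delta\equiv1$ if there is no vertex.

In the interior of the $j$-th segment choose a branch $q$ of $Q^{1/2}$. Because the segment is straight, $e_j=q\dot z$ is a constant of modulus one. Fix $\theta$ with $\re(e^{i\theta}e_j)\neq0$ for all $j$. Changing the sign of $q$ on some segments, we arrange that
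\begin{equation}\label{kappa}
\re(e^{i\theta}e_j)\geq\kappa>0\qquad\text{for all }j .
\end{equation}
We take $\zeta=re^{i\theta}$ with $r\geq1$. The constants below do not depend on $r$.

\medskip\noindent{\it Step 1. A monotone quantity along the segments.} For a solution $(\phi,\chi)$ of \eqref{lax} on $\wt M$, define in the interior of each segment
$$\eta=\frac{\chi}{\zeta q},\qquad v=(\phi,\eta),\qquad P=\re(\phi\bar\eta).$$
Note that $2|P|\leq|v|^2$. From \eqref{lax},
\begin{align*}
\dot\phi&=\zeta e_j\,\eta-u_z\dot z\,\phi-\zeta^{-1}\bar Q\,q\,e^{-2u}\,\dot{\bar z}\,\eta,\\
\dot\eta&=\zeta e_j\,\phi+\Big(u_z-\frac{Q_z}{2Q}\Big)\dot z\,\eta-\frac{e^{2u}\dot{\bar z}}{\zeta q}\,\phi .
\end{align*}
Write this as $\dot v=\zeta e_j(\eta,\phi)+Ev$. We have $|\dot z|=|Q|^{-1/2}$, so
$$\|E\|\leq C\Big(1+|Q|^{-1/2}+|Q_z|\,|Q|^{-3/2}+\frac1{r|Q|}\Big).$$
Near a vertex $z_0$ of order $k$, the quantity $|Q|$ is comparable to $|z-z_0|^k$ and $\delta$ is comparable to $|z-z_0|^{(k+2)/2}$. Hence, along the whole path,
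$$\|E\|\leq C'\Big(\frac1\delta+\frac1{r\delta^2}\Big).$$
Fix $T\geq\max\{1,4C'/\kappa\}$. Where $r\delta\geq T$ we have $\|E\|\leq\kappa r/2$. Since $\dot P\geq\big(\re(\zeta e_j)-\|E\|\big)|v|^2$, it follows from \eqref{kappa} that
\begin{equation}\label{mono}
\dot P\geq\frac{\kappa r}{2}\,|v|^2\geq\kappa r\,|P|\qquad\text{wherever }r\delta\geq T .
\end{equation}

\medskip\noindent{\it Step 2. Passing a vertex.} Fix a vertex. For $\tau>0$ let $v^-(\tau),P^-(\tau)$ denote the values of $v,P$ at distance $\tau/r$ before it, and $v^+(\tau),P^+(\tau)$ the values at distance $\tau/r$ after it. Consider a sequence $r_n\to\infty$ and corresponding nonzero solutions of \eqref{lax}. We prove the following claim.

\begin{quote}
\it Suppose that $P^-_n>0$ on each compact subinterval of $[T,\infty)$ for all large $n$. Then there is $\tau_0\geq T$ such that $P_n^+(\tau_0)\geq P_n^-(T)$ along a subsequence.
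\end{quote}

Translate the vertex to $z=0$ and write $Q=cz^k+O(z^{k+1})$ with $c\neq0$. Put $\ve=r^{-2/(k+2)}$, so that $r^2\ve^{k+2}=1$, and set
$$\wh\phi(w)=\phi(\ve w),\qquad\wh\chi(w)=\ve\chi(\ve w).$$
Then \eqref{lax} becomes
\begin{equation}\label{scaled}
\begin{aligned}
\wh\phi_w&=\wh\chi-\ve u_z\wh\phi,&\qquad
\wh\phi_{\bar w}&=-\zeta^{-2}\bar Qe^{-2u}\wh\chi,\\
\wh\chi_w&=\ve u_z\wh\chi+e^{2i\theta}\ve^{-k}Q\,\wh\phi,&\qquad
\wh\chi_{\bar w}&=-\ve^2e^{2u}\wh\phi,
\end{aligned}
\end{equation}
with $u$, $u_z$ and $Q$ evaluated at $\ve w$. As $r\to\infty$ the coefficients converge, uniformly on compact subsets of the $w$-plane, to those of the holomorphic system
\begin{equation}\label{limit}
\wh\chi=\wh\phi\,',\qquad\wh\phi\,''=e^{2i\theta}c\,w^k\,\wh\phi .
\end{equation}

On either segment $\int_0^zq\,dz$ has constant argument, and its modulus is the distance to the vertex. So the two rescaled segments converge, locally uniformly in $\tau$, to two rays from the origin. On these rays $\tau$ is arclength for the metric $|cw^k||dw|^2$, and the rays make the same angles as the segments. Along each of them $\ve\zeta q(\ve w)$ converges to a branch of $(e^{2i\theta}cw^k)^{1/2}$. By \eqref{kappa}, the integral of this branch from the origin has nonzero real part.

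A linear change of $w$ turns \eqref{limit} into the equation of Lemma~\ref{model}, and we have just seen that each ray lies in an open Stokes sector. Two rays in the same sector make an angle less than $\pi$ on one side. Our rays therefore lie in different sectors.

Multiply the $n$-th solution by a positive constant so that $|v_n^-(T)|=1$; this does not affect the claim. Since $\eta=\wh\chi/(\ve\zeta q)$, the values of $(\wh\phi_n,\wh\chi_n)$ at the point $\tau=T$ of the incoming segment are bounded and bounded away from zero. Integrating \eqref{scaled} along line segments, we see that a subsequence converges locally uniformly to a nonzero solution of \eqref{limit}. Let $v_\infty^\pm$ and $P_\infty^\pm$ be the limits of $v_n^\pm$ and $P_n^\pm$. Integrating \eqref{mono} and passing to the limit gives, for $\tau\geq T$,
$$P_\infty^-(T)-P_\infty^-(\tau)\geq\frac\kappa2\int_T^\tau|v_\infty^-|^2,\qquad
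P_\infty^+(\tau)-P_\infty^+(T)\geq\frac\kappa2\int_T^\tau|v_\infty^+|^2 .$$
By hypothesis $P_\infty^-\geq0$. The first inequality then shows that the limit solution $\wh\phi$ is square integrable along the incoming ray. By Lemma~\ref{model} it is not square integrable along the outgoing ray. The second inequality now shows that $P_\infty^+(\tau)\to\infty$. Choose $\tau_0\geq T$ with $P_\infty^+(\tau_0)>1$. For large $n$ in the subsequence,
$$P_n^+(\tau_0)>1=|v_n^-(T)|^2\geq P_n^-(T),$$
and the claim is proved.

\medskip\noindent{\it Step 3. Conclusion.} Take $r_n\to\infty$ and the solutions with $v_n=(1,1)$ at $s=0$, so that $P_n=1$ there. By \eqref{mono}, $P_n$ stays positive and grows at exponential rate at least $\kappa r_n$ up to distance $T/r_n$ before the first vertex. By Step~2, along a subsequence, $P_n$ is at least as large again at distance $\tau_0/r_n$ after that vertex. From there \eqref{mono} applies to the next segment, and it supplies the hypothesis of the claim at the next vertex. There are finitely many vertices, and the omitted parts of the path have total length $O(1/r_n)$. So, along a subsequence,
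$$|v_n|^2\geq P_n\geq c_1e^{\kappa Lr_n}\qquad\text{at }s=L,$$
for some $c_1>0$.

Let $V_n$ be the parallel sections \eqref{square}. At $s=0$ we have $\phi_n=1$ and $|\chi_n|=r_n|q|$, so $|V_n|=O(r_n^2)$. The endpoint $s=L$ is not an umbilic, so there
$$|V_n|\geq c_2\big(|\phi_n|^2+|\chi_n|^2\big)\geq c_2|v_n|^2$$
for some $c_2>0$ and all large $n$. Thus the norms of the parallel transports tend to infinity.
\end{proof}

This gives a criterion for indeformability which involves neither completeness of $g$ nor a curvature bound.

\begin{theorem}\label{criterion}
Let $x\colon M\to\rth$ have constant mean curvature $H\neq0$ and not be totally umbilic.
\begin{itemize}
\item[(i)] If $M$ contains a Hopf geodesic loop, then $n(x)$ is finite.
\item[(ii)] If the Hopf metric is complete, then for every non-contractible loop $\gamma$ there are only finitely many $t\in[0,2\pi)$ with $R_\gamma(t)=I$.
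\end{itemize}
\end{theorem}

\begin{proof}
Item {\it (i)} follows from Proposition~\ref{growth} and Lemma~\ref{count}. For {\it (ii)}, moving the base point only conjugates $R_\gamma(t)$, so we may take it to be non-umbilic. In a complete, locally compact length space closed balls are compact. Lemma~\ref{shortest} therefore replaces $\gamma$ by a homotopic Hopf geodesic loop. This has the same holonomy because $D^t$ is flat, and Proposition~\ref{growth} applies.
\end{proof}

\section{Surfaces of bounded curvature}\label{bounded}

We use the following standard compactness property. Let $(M_n,p_n)$ be immersed surfaces with $H=2$ such that $B(p_n,\rho)$ has compact closure and $|K|\leq\Lambda$ on it. Since $|A|^2=16-2K$, points at a fixed distance inside the ball have graphical neighborhoods of uniform size. Elliptic regularity gives uniform bounds for all derivatives of these graphs. By the Cheeger--Gromov theorem (see~\cite{pet}), a subsequence of the balls converges to a connected immersed surface $(M_\infty,p_\infty)$ with $H=2$.

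Convergence means that there are orientation-preserving embeddings $f_n$ into $M_n$, defined on open sets exhausting $M_\infty$ and with $f_n(p_\infty)=p_n$, under which the metrics and shape operators converge smoothly on compact sets. Moreover, for each $\rho'<\rho$ the ball $B(p_\infty,\rho')$ has compact closure, and for large $n$ the ball $B(p_n,\rho')$ lies in the image under $f_n$ of a fixed compact set.

\begin{lemma}\label{length}
For each $\Lambda$ there is $c_0>0$ with the following property. Suppose that $H=2$, that $M$ is not homeomorphic to a sphere, and that $B(p,6)$ has compact closure and $|K|\leq\Lambda$ on it. Then every path from $p$ which leaves $B(p,1)$ has $g_0$-length at least $c_0$.
\end{lemma}

\begin{proof}
Otherwise there are such surfaces $(M_n,p_n)$ and paths whose $g_0$-lengths tend to zero. Pass to a limit $(M_\infty,p_\infty)$. If $M_\infty$ is not totally umbilic, its umbilics are isolated. There is then a closed annulus around $p_\infty$ in $B(p_\infty,\frac12)$ which contains no umbilic. All but finitely many of the paths cross the image of this annulus, so their $g_0$-lengths are bounded away from zero. This is impossible.

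Hence $M_\infty$ is totally umbilic and has $K\equiv4$. For large $n$ we then have $K\geq1$ on $B(p_n,5)$. A point at distance $4$ from $p_n$ would be joined to $p_n$ by a minimizing geodesic in this ball. But a geodesic of length greater than $\pi$ along which $K\geq1$ is not minimizing. So there is no such point, and $M_n=B(p_n,4)$ by connectedness. Thus $M_n$ is compact with positive curvature. It is therefore a sphere, contrary to assumption.
\end{proof}

\smallskip\noindent{\it Proof of Theorem~\ref{main}.}
If $M$ is homeomorphic to a sphere, it is round by Hopf's theorem and $n(x)=1$. Suppose that it is not. A divergent path in the complete surface $M$ contains infinitely many consecutive subpaths, each leaving the unit ball about its initial point. By Lemma~\ref{length} the path has infinite $g_0$-length. So $x$ is not totally umbilic and the Hopf metric is complete.

If $M$ is simply-connected, it is homeomorphic to the plane, and the immersions $\wt x_t$, $0\leq t<2\pi$, are pairwise non-congruent and form a circle. If $M$ is not simply-connected, $n(x)$ is finite by Theorem~\ref{criterion}{\it (ii)} and Lemma~\ref{count}.
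\hfill$\Box$\medskip

\smallskip\noindent{\it Proof of Theorem~\ref{local}.}
We normalize $H=2$ and rename the constants, so that the loop has length at most $\ell$ and the curvature bound is $|K|\leq\Lambda$. Let $c_0$ be given by Lemma~\ref{length} and put $L=(4+\Lambda)^{1/4}(\ell+2)$. Choose an integer $m\geq\ell$ with $mc_0>L$.

We first show that $M$ contains a Hopf geodesic loop whenever the hypotheses hold on $B(p,m+6)$. The surface is not a sphere, and by Lemma~\ref{length} it is not totally umbilic. Move the base point of the given loop to a non-umbilic point $p'\in B(p,1)$. The new loop has length at most $\ell+2$, so its $g_0$-length is at most $L$. A path from $p'$ which leaves $B(p,m+1)$ passes from distance $j$ to distance $j+1$ from $p$, for each of $j=1,\dots,m$ in turn. By Lemma~\ref{length} its $g_0$-length is at least $mc_0>L$. Hence Lemma~\ref{shortest} applies and gives the required loop.

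Now put $\rho=m+7$ and suppose that no bound $N$ exists. Then there are immersions $x_n$ of surfaces $(M_n,p_n)$, with loops $\gamma_n$, which satisfy the hypotheses and have $n(x_n)\to\infty$. Pass to a limit $(M_\infty,p_\infty)$. After taking a further subsequence, the loops $f_n^{-1}\circ\gamma_n$ converge uniformly to a loop through $p_\infty$ of length at most $\ell$. This loop is not contractible in $M_\infty$. Indeed, a contraction would lie in a compact set, and $f_n$ would carry it to a contraction of $\gamma_n$ for large $n$. By the previous paragraph $M_\infty$ contains a Hopf geodesic loop $\beta$. By Proposition~\ref{growth}, some matrix entry $F(t)$ of $R_\beta(t)-I$ is not identically zero.

Use $f_n$ to identify the bundles along $\beta$ and $f_n\circ\beta$. The connections $D^t$ of $M_n$ then converge along $\beta$ to those of $M_\infty$, locally uniformly in $t\in\C$. So the corresponding entries $F_n(t)$ of $R_{f_n\circ\beta}(t)-I$ are entire functions converging locally uniformly to $F$. By Hurwitz's theorem, the number of zeros of $F_n$ in $[0,2\pi]$ stays bounded as $n\to\infty$. By Lemma~\ref{count} so does $n(x_n)$, a contradiction.
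\hfill$\Box$\medskip

\section{Applications}\label{applications}

We begin with the cylinders of Theorem~\ref{examples}. Recall from \cite[\S~4]{st} that the force and torque of a cycle are the periods of two closed $\rth$-valued 1-forms, which are defined on any immersed constant mean curvature surface. Recall also that the associates can be normalized so that
$$\wt x_t\circ\gamma=\Phi_t(\gamma)\circ\wt x_t$$
for all deck transformations $\gamma$, where $\Phi_t$ is a homomorphism to the group of congruences and depends analytically on $t\in\R$. The rotational part of $\Phi_t(\gamma)$ is conjugate to $R_\gamma(t)$ or its inverse. The immersion $\wt x_t$ descends to the quotient of the universal cover by a subgroup exactly when $\Phi_t$ is trivial on that subgroup.

\medskip\noindent{\it Proof of Theorem~\ref{examples}.}
Since $\Sigma$ is compact and has positive genus, $H\neq0$, the surface is not totally umbilic, and its Hopf metric is complete. Choose $a,b\in\pi_1(\Sigma)$ which freely generate a free subgroup.

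For real $t$ the holonomy $R_a(t)$ is a rotation, and $R_a(0)=I$. By Theorem~\ref{criterion}{\it (ii)} it is not the identity for all $t$. The identity is the only rotation of trace $3$, so the trace of $R_a(t)$ is a non-constant continuous function of $t$. The traces of rotations of finite order are dense in $[-1,3]$. Hence there are
$$0=t_1<t_2<\dots<t_m<2\pi$$
and an integer $d\geq1$ with $R_a(t_i)^d=I$ for all $i$.

Let $G$ be the subgroup generated by $a^d$ and $ba^db^{-1}$. It is free of rank two, and each $\Phi_{t_i}$ maps it into the translations. Let $G_1=[G,G]$ and $G_{j+1}=[G_j,G_j]$. All these groups are non-abelian free groups. Since translations commute, $\Phi_{t_i}$ is trivial on $G_1$. So each $\wt x_{t_i}$ descends to $\wt\Sigma/G_1$.

Fix $j\geq1$, choose $\gamma\in G_{j+1}$ with $\gamma\neq1$, and put $M=\wt\Sigma/\langle\gamma\rangle$. This is a complete cylinder of bounded curvature, and it covers $\wt\Sigma/G_1$. It inherits the $m$ non-congruent immersions $\wt x_{t_i}$, so $n(x)\geq m$. By Theorem~\ref{main}, $n(x)<\infty$. Finally, the force and torque forms of each $\wt x_{t_i}$ are defined and closed on $\wt\Sigma/G_1$. The generator of $H_1(M)$ maps to zero in the homology of that surface, because $\gamma\in[G_1,G_1]$. So these forms have zero periods on $M$.
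\hfill$\Box$\medskip

In this construction, regard congruences as $4\times4$ matrices. On $G_1$ we have $\Phi_t=I+O(t)$ as $t\to0$, and the commutator of two matrices of the form $I+O(t^h)$ is $I+O(t^{2h})$. Therefore
$$\Phi_t(\gamma)=I+O\big(t^{2^j}\big).$$
As $j$ is arbitrary, the associate deformation can close up to any given order at $t=0$ and still fail to exist.

We turn to embedded surfaces. Meeks has conjectured that a complete embedded surface with $H\neq0$ is rigid (see~\cite{mt1}). We do not prove this, but we obtain a bound which does not depend on the topology or the area growth.

\begin{corollary}
For each $r_0>0$ there is a number $N(r_0)$ such that $n(x)\leq N(r_0)$ for every complete embedding $x\colon M\to\rth$ with constant mean curvature $H\neq0$ and injectivity radius at least $r_0/|H|$.
\end{corollary}

\begin{proof}
Normalize $H=2$. We use two results of Meeks and Tinaglia \cite[Theorem 1.2 and Corollary 1.4]{mt2}. First, the curvature of $M$ is bounded in terms of $r_0$. Second, there is a universal constant $\mathcal R$ such that, in a compact embedded disk with $H=2$, every point is at intrinsic distance less than $\mathcal R$ from the boundary.

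Fix $p\in M$. If some loop through $p$ of length at most $2\mathcal R+3$ is non-contractible, Theorem~\ref{local} gives the bound. Suppose there is no such loop. The fundamental group of $B(p,\mathcal R+1)$ is generated by loops through $p$ of length at most $2\mathcal R+3$, so every loop in this ball is contractible in $M$.

Choose a smooth compact connected domain $\Omega$ with $B(p,\mathcal R)\subset\Omega\subset B(p,\mathcal R+1)$. Each boundary curve of $\Omega$ bounds a disk in $M$. By the second result above, none of these disks contains $\Omega$. So $M$ is the union of $\Omega$ and these disks, and it is compact and simply-connected. It is then a round sphere, and $n(x)=1$.
\end{proof}

Our last application concerns symmetries. Let $I(M)$ be the group of orientation-preserving isometries of $M$, and let $I_0(M)$ consist of those which extend under $x$ to congruences of $\rth$.

\begin{corollary}
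Let $x\colon M\to\rth$ be a complete, non-simply-connected surface with constant mean curvature $H\neq0$ and bounded Gaussian curvature. Then $I_0(M)$ is a normal subgroup of $I(M)$, and the quotient is a finite cyclic group of order at most $n(x)$.
\end{corollary}

\begin{proof}
For $\psi\in I(M)$ the immersion $x\circ\psi$ is congruent to a unique associate of $x$, with parameter $t(\psi)$. By \cite[\S~4]{st} the map $\psi\mapsto t(\psi)$ is a homomorphism to $\R/2\pi\mathbb{Z}$ with kernel $I_0(M)$. Its image has at most $n(x)$ elements, and $n(x)$ is finite by Theorem~\ref{main}. A finite subgroup of the circle is cyclic.
\end{proof}

\end{document}
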